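\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Op}{\mathsf H_\mu}
\newcommand{\OpD}{\mathsf H_{\rm D}}
\newcommand{\RD}{\mathsf R_{\rm D}}
\newcommand{\Rm}{\mathsf R_\mu}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfQ}{\mathsf Q}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfI}{\mathsf I}
\newcommand{\cM}{\mathcal M_\mu}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\,\mathsf d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
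\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Eigenfunction expansions for diffusions with random jumps]
{Eigenfunction expansions for the multi-dimensional diffusion operator with random jumps from the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which jump measures the generator of a diffusion with random jumps from the boundary of a bounded domain admits an eigenfunction expansion in the space of square-integrable functions. Its root vectors form a basis with parentheses if, and only if, an explicit energy of the measure stays bounded along a sequence of scales, and the basis can then be chosen to be a Riesz basis. The operator generates a strongly continuous semigroup if, and only if, the same energy is bounded on all scales. In that case it is m-sectorial for an equivalent scalar product. In every dimension the threshold is codimension one: both properties hold for jumps to a hypersurface and both fail for jumps to a point. For square-integrable densities we obtain a basis with short parentheses which is quadratically close to the Dirichlet one. An example in the ball shows that the parentheses cannot be omitted, even for smooth densities close to a constant.
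\end{abstract}

\maketitle

\section{Introduction}

Let a particle diffuse in a bounded domain $\Omega$ and, whenever it reaches $\p\Omega$, put it back at a point drawn from a fixed probability measure $\mu$ on $\Omega$. The ergodic and spectral properties of this process were studied by Ben-Ari and Pinsky \cite{BP07,BP09}, and its semigroup in $L^\infty(\Omega)$ by Arendt, Kunkel and Kunze \cite{AKK16}. The generator is an elliptic operator with a non-local boundary condition. Krej\v{c}i\v{r}\'{\i}k, Lotoreichik, Pankrashkin and Tu\v{s}ek \cite{KLPT} realised it as a closed operator in $L^2(\Omega)$.

A principal reason for working in a Hilbert space is to expand functions in eigenfunctions and thereby to solve the evolution equation. As the generator is not self-adjoint, neither the convergence of the expansion nor the well-posedness of the equation is automatic. We give a necessary and sufficient condition on $\mu$ for each of them.

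\subsection{Setting and state of the art}
We work under the hypotheses of \cite{KLPT}. Thus $\Omega\subset\dR^d$, $d\ge2$, is a bounded connected open set of class $C^2$, and $a$ is a real symmetric uniformly positive definite matrix function with entries in $C^1(\overline\Omega)$. The probability measure $\mu$ on $\Omega$ is such that $\langle u\rangle_\mu:=\int_\Omega u\dd\mu$ extends from $C^\infty(\overline\Omega)$ to a continuous functional on $H^2(\Omega)$. For $d\le3$ this is no restriction. The operator in question is
\[
 \Op u:=-\nabla\cdot a\nabla u,\qquad
 \dom\Op:=\big\{u\in H^2(\Omega)\colon u|_{\p\Omega}=\langle u\rangle_\mu\big\}.
\]
We write $\OpD$ for the Dirichlet realization of the same expression, $0<\lm_1\le\lm_2\le\dots$ for its eigenvalues and $\{\chi_n\}$ for a corresponding real orthonormal basis of eigenfunctions.

It is shown in \cite{KLPT} that $\Op$ is densely defined, that its resolvent is compact, and that its spectrum lies in the closed right half-plane. Its numerical range, however, is the whole of $\dC$, so the usual form methods do not produce a semigroup. If $\mu$ has a square-integrable density, then the root vectors of $\Op$ are complete \cite[Prop.~4.4]{KLPT}. Completeness alone does not provide convergent expansions.

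We say that $\Op$ has a \emph{basis with parentheses} if there are finite-dimensional subspaces $X_j\subset\dom\Op$ with $\Op X_j\subset X_j$ such that every $f\in L^2(\Omega)$ has a unique norm-convergent expansion
\[
 f=\sum_{j}f^{(j)},\qquad f^{(j)}\in X_j.
\]
Each $X_j$ is then spanned by root vectors. No restriction is placed on the way in which these are grouped or ordered. If, in addition, $\|f\|^2$ is comparable to $\sum_j\|f^{(j)}\|^2$, we speak of a \emph{Riesz basis with parentheses}.

\begin{question}\label{q}
For which measures $\mu$ does $\Op$ have a basis with parentheses? For which measures does $-\Op$ generate a strongly continuous semigroup in $L^2(\Omega)$?
\end{question}

In one dimension, Riesz bases with parentheses for regular integral boundary conditions go back to Shkalikov \cite{S82}. For jumps to a single point of an interval, Kolb and Krej\v{c}i\v{r}\'{\i}k \cite{KK16} found that the finer basis properties depend on arithmetic properties of that point. We are not aware of earlier basis theorems for $d\ge2$ beyond special measures, such as the uniform one. The work in higher dimensions has mainly concerned the location of the eigenvalues and the reality of the leading one \cite{BP07,LLR,KLPT}, a question which we do not address.

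The obstacle for $d\ge2$ is the density of the Dirichlet spectrum. The classical theorems of Markus and Matsaev (see \cite{M88} and the survey \cite{S16}) treat perturbations $\mathsf B$ of a self-adjoint operator $\mathsf A$ with $\|\mathsf Bu\|\le C\|\mathsf Au\|^{p}\|u\|^{1-p}$. They require the counting function of $\mathsf A$ to be $O(r^{1-p})$, at least along a sequence. The counting function of $\OpD$ is of order $r^{d/2}$, which leaves no room for any $p>0$. Nor is it enough that the resolvents of $\Op$ and $\OpD$ differ by an operator of rank one, since for such perturbations even completeness and spectral synthesis may fail \cite{BY16}.

\subsection{Main results}
Both parts of Question~\ref{q} are answered by the function
\begin{equation}\label{eq:M}
 \boxed{\;\cM(r):=r^{3/2}\sum_{n=1}^\infty\frac{\langle\chi_n\rangle_\mu^2}{(\lm_n+r)^2}
 =r^{3/2}\big\|(\OpD+r)^{-1}\mu\big\|^2_{L^2(\Omega)},\qquad r\ge1.\;}
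\end{equation}
We prove in Theorem~\ref{thm:basis} that
\[
 \Op\text{ has a basis with parentheses}
 \iff \liminf_{r\to\infty}\cM(r)<\infty,
\]
and that it then has a Riesz basis with parentheses. In Theorem~\ref{thm:semigroup} we prove that
\[
 -\Op\text{ generates a strongly continuous semigroup}
 \iff \limsup_{r\to\infty}\cM(r)<\infty.
\]
In the latter case an equivalent change of the scalar product reduces the numerical range from the whole plane to a subset of a sector of arbitrarily small opening. The conclusions for particular classes of measures are as follows.

\subsubsection*{Singular measures}
For compactly supported $\mu$, the quantity $\cM(\eps^{-2})$ is comparable to an average over $0<s<\eps$ of
\[
 s^{1-d}\,(\mu\otimes\mu)\{(x,y)\colon|x-y|\le s\};
\]
see Proposition~\ref{prop:geom}. Hence both properties hold for the surface measure of a hypersurface. Both fail as soon as $\mu$ has an atom or, more generally, charges a compact set of upper Minkowski dimension less than $d-1$. In particular, for jumps to a point in dimensions two and three, no grouping of the root vectors gives an expansion that converges for every $f\in L^2(\Omega)$.

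\subsubsection*{Square-integrable densities}
For this class Theorem~\ref{thm:bari} strengthens the completeness result of \cite{KLPT} to a Riesz basis with short parentheses. Each group of eigenvalues lies in a strip $r_{j-1}<\Re\lm<r_j$ with $j^2<r_j<j^2+j$, and the spectral projections are quadratically close to those of $\OpD$. Proposition~\ref{prop:ball} shows that parentheses are needed in general.

\medskip
The sufficiency proofs do not look for gaps in the spectrum. We show that a segment crossing the real axis at a typical point is a good contour, however many eigenvalues lie nearby. Well-chosen lines and curves have been used before to construct invariant subspaces of finite-rank perturbations of normal operators \cite{FJKP,PY21}. Here the perturbation need not be small on any scale, and a lower bound for its determinant comes from a variant of Hall's lemma. The necessity in Theorem~\ref{thm:basis} rests on a separate commutator argument.

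\subsection{Structure of the paper}
Section~\ref{sec:res} contains estimates for the resolvent away from the positive half-axis, and Section~\ref{sec:cut} constructs contours that cross it. The two criteria are proved in Sections~\ref{sec:basis} and~\ref{sec:semigroup} and put into geometric form in Section~\ref{sec:geom}. Square-integrable densities are the subject of Section~\ref{sec:L2}.

\section{The resolvent away from the positive half-axis}\label{sec:res}
The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$, and $f_n:=(f,\chi_n)$. Positive constants $c,C$ may change from line to line, and $\asymp$ denotes two-sided estimates with such constants. Put
\[
 g_n:=\lm_n(\one,\chi_n),\qquad b_n:=\langle\chi_n\rangle_\mu,\qquad
 \RD(\lm):=(\OpD-\lm)^{-1}.
\]
For $\lm\in\rho(\OpD)$ we define
\[
 u_\lm:=\one+\lm\RD(\lm)\one=\sum_n\frac{g_n\chi_n}{\lm_n-\lm},\qquad
 v_\lm:=\sum_n\frac{b_n\chi_n}{\lm_n-\lm},\qquad
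 \Phi(\lm):=1-\langle u_\lm\rangle_\mu .
\]
The functional $\langle\RD(\lm)\,\cdot\rangle_\mu$ is bounded on $L^2(\Omega)$. Therefore $v_\lm\in L^2(\Omega)$ and
\[
 \langle\RD(\lm)f\rangle_\mu=\sum_n\frac{b_nf_n}{\lm_n-\lm},\qquad
 \cM(r)=r^{3/2}\|v_{-r}\|^2 .
\]
By elliptic regularity, $u_\lm$ and $\chi_n$ belong to $W^{2,p}(\Omega)$ for all finite $p$. On these functions $\langle\cdot\rangle_\mu$ is thus the ordinary integral.

In this notation the Krein-type formula \cite[Thm.~2.5]{KLPT} reads as follows. If $\lm\in\rho(\OpD)$ and $\Phi(\lm)\neq0$, then $\lm\in\rho(\Op)$, and $\Rm(\lm):=(\Op-\lm)^{-1}$ satisfies
\begin{equation}\label{eq:krein}
 \sfK(\lm)f:=\Rm(\lm)f-\RD(\lm)f=\frac{\langle\RD(\lm)f\rangle_\mu}{\Phi(\lm)}\,u_\lm .
\end{equation}
We have $\Phi(\overline\lm)=\overline{\Phi(\lm)}$, and the identity $u_\lm-u_z=(\lm-z)\RD(\lm)u_z$ gives
\begin{equation}\label{eq:Phi}
 \Phi(\lm)=\Phi(z)-(\lm-z)\sum_n\frac{g_nb_n}{(\lm_n-\lm)(\lm_n-z)} .
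\end{equation}

\begin{lem}\label{lem:layer}
One has $\|u_{-r}\|\asymp r^{-1/4}$ for $r\ge1$, and $\Phi(-r)\to1$ as $r\to\infty$.
\end{lem}
\begin{proof}
The function $u=u_{-r}$ solves $-\nabla\cdot a\nabla u+ru=0$ with boundary value $1$. It therefore minimises $\int_\Omega(a\nabla u\cdot\nabla u+ru^2)\dd x$ over $\one+H^1_0(\Omega)$. The test function $(1-\sqrt r\dist(\cdot,\p\Omega))_+$ shows that the minimum is at most $C\sqrt r$. Hence $\|u\|\le Cr^{-1/4}$ and $\|u\|_{H^1(\Omega)}\le Cr^{1/4}$. The trace inequality
\[
 |\p\Omega|=\|u\|^2_{L^2(\p\Omega)}\le C\|u\|\,\|u\|_{H^1(\Omega)}
\]
then yields $\|u\|\ge cr^{-1/4}$.

By the maximum principle, $0\le u\le1$. Fix $x_0\in\Omega$ and let $\delta:=\dist(x_0,\p\Omega)$. For a large $C$ independent of $r$, the function $\delta^{-2}(|x-x_0|^2+C/r)$ is a supersolution which is at least $1$ on $\p\Omega$. So $u_{-r}(x_0)\le C/(r\delta^2)$, and $\langle u_{-r}\rangle_\mu\to0$ by dominated convergence.
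\end{proof}

It follows that, for all large $r$,
\begin{equation}\label{eq:kappa}
 \kappa(r):=r\|\sfK(-r)\|=\frac{r\|u_{-r}\|\,\|v_{-r}\|}{\Phi(-r)}\asymp\cM(r)^{1/2}.
\end{equation}
If $\zeta$ ranges over a compact subset of $\dC\setminus[0,\infty)$, then uniformly in $n$ and $r\ge1$,
\begin{equation}\label{eq:comp}
 |\lm_n-r\zeta|\asymp\lm_n+r,\qquad
 \|u_{r\zeta}\|\asymp r^{-1/4},\qquad
 \|v_{r\zeta}\|\asymp r^{-3/4}\cM(r)^{1/2}.
\end{equation}

\begin{lem}\label{lem:vitali}
If $\rho_j\to\infty$ and $\sup_j\cM(\rho_j)<\infty$, then $\Phi(\rho_j\zeta)\to1$ locally uniformly in $\zeta\in\dC\setminus[0,\infty)$.
\end{lem}
\begin{proof}
By \eqref{eq:Phi} with $z=-\rho_j$, the Cauchy--Schwarz inequality and \eqref{eq:comp}, the holomorphic functions $\zeta\mapsto\Phi(\rho_j\zeta)$ are locally uniformly bounded. They tend to $1$ for $\zeta<0$ by Lemma~\ref{lem:layer}. Vitali's theorem gives the claim.
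\end{proof}

\section{Contours crossing the Dirichlet spectrum}\label{sec:cut}
For a finite positive measure $\tau$ on $\dR$ let $\tau^*(t):=\sup_{\delta>0}\tau([t-\delta,t+\delta])/(2\delta)$. We use the standard Hardy--Littlewood estimates
\begin{equation}\label{eq:HL}
 |\{\tau^*>T\}|\le\frac{2\tau(\dR)}T,\qquad
 \sup_{y>0}\int_\dR\frac{y\dd\tau(t')}{(t-t')^2+y^2}\le\pi\tau^*(t).
\end{equation}
The next statement is a classical fact related to Hall's lemma; see \cite[Ch.~VIII]{G}. We prove it in the form needed here.

\begin{lem}\label{lem:hall}
For every $L\ge1$ there is $c>0$ with the following property. Let $F$ be holomorphic in the upper half-plane, with $|F|\le1$ and $|F(\ii)|\ge e^{-L}$. Then, for all $t\in(0,1)$ outside a set of measure at most $1/4$,
\[
 |F(t+\ii y)|\ge c\qquad\text{for all }0<y\le1.
\]
\end{lem}
\begin{proof}
Let $z_l$ be the zeros of $F$ and $y_l:=\Im z_l$. By the canonical factorisation \cite[Ch.~II]{G} there are $\alpha\ge0$ and a positive measure $\sigma$ on $\dR$ such that, for $\zeta=t+\ii y$,
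\[
 -\log|F(\zeta)|=\alpha y+\int_\dR\frac{y\dd\sigma(t')}{|\zeta-t'|^2}
 +\sum_l\log\Big|\frac{\zeta-\overline{z_l}}{\zeta-z_l}\Big| .
\]
Since $|\zeta-\overline{z_l}|^2-|\zeta-z_l|^2=4yy_l$,
\[
 \frac{2yy_l}{|\zeta-\overline{z_l}|^2}\le\log\Big|\frac{\zeta-\overline{z_l}}{\zeta-z_l}\Big|\le\frac{2yy_l}{|\zeta-z_l|^2}.
\]
Consider the measure $\tau:=\sigma+\sum_l2y_l\delta_{z_l}$ on the closed upper half-plane. Taking $\zeta=\ii$ we obtain $\alpha+\int|\ii-\overline z|^{-2}\dd\tau(z)\le L$. In particular, the image $\tau_0$ of $\tau|_{\{|z|\le3\}}$ under $z\mapsto\Re z$ has mass at most $16L$.

Put $\eps:=1/(128L)$. Remove from $(0,1)$ the set $\{\tau_0^*>256L\}$ and the intervals $|t-\Re z_l|<\eps y_l$ with $|z_l|\le3$. The removed set has measure at most $1/8+1/8$.

Let $t$ be a remaining point and $0<y\le1$. For $|z|>3$ in the closed upper half-plane one has $|\zeta-\overline z|\ge|\zeta-z|\ge|z|/2\ge\frac38|\ii-\overline z|$. Thus $|\zeta-z_l|\ge\eps y_l$ for every $l$, whence $|\zeta-\overline{z_l}|\le(1+2/\eps)|\zeta-z_l|$. Splitting the integral at $|z|=3$ and using \eqref{eq:HL}, we arrive at
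\[
 -\log|F(\zeta)|\le\alpha+\Big(1+\frac2\eps\Big)^2\int\frac{y\dd\tau(z)}{|\zeta-\overline z|^2}
 \le L+\Big(1+\frac2\eps\Big)^2(256\pi+8)L.\qedhere
\]
\end{proof}

For $z=x+\ii s$ with $s>0$, let $\mathcal N_z:=\{n\colon|\lm_n-x|\le2s\}$ and define the seminorms
\begin{align*}
 p_z(f)&:=\|v_z\|\Big(\sum_{n\in\mathcal N_z}|f_n|^2\Big)^{1/2}+\sum_n\frac{|b_nf_n|}{|\lm_n-z|},\\
 q_z(h)&:=\|u_z\|\Big(\sum_{n\in\mathcal N_z}|h_n|^2\Big)^{1/2}+\sum_n\frac{|g_nh_n|}{|\lm_n-z|}.
\end{align*}
Clearly,
\begin{equation}\label{eq:pq}
 p_z(f)\le2\|v_z\|\,\|f\|,\qquad q_z(h)\le2\|u_z\|\,\|h\|.
\end{equation}
The following proposition is the main tool of the paper. Its constant does not depend on the number or the spacing of the eigenvalues near $x$.

\begin{prop}\label{prop:cut}
For every $K>0$ there is $C>0$ with the following property. Let $z=x+\ii s$, $s>0$, satisfy
\[
 s\|u_z\|\,\|v_z\|\le K,\qquad|\Phi(z)-1|\le\tfrac12 .
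\]
Then there is $r\in(x,x+s)$ such that the segment $\Gamma=[r-\ii s,r+\ii s]$ lies in $\rho(\Op)\cap\rho(\OpD)$ and
\begin{equation}\label{eq:cut}
 \int_\Gamma|(\sfK(\lm)f,h)|\,|\mathsf d\lm|\le Cs\,p_z(f)\,q_z(h),\qquad f,h\in L^2(\Omega).
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1.} We first bound $\Phi$ from below. Put $t_n:=(\lm_n-x)/s$ and $c_n:=sg_nb_n/|\lm_n-z|^2$. The numbers $c_n$ are real and $\sum_n|c_n|\le K$. Averaging \eqref{eq:Phi} over the base points $z$ and $\overline z$ gives
\[
 \Phi(x+s\zeta)=\Re\Phi(z)-\sum_nc_n\frac{1+t_n\zeta}{t_n-\zeta}=H_1(\zeta)-H_2(\zeta),
\]
where
\[
 H_1(\zeta):=\Re\Phi(z)+\sum_{c_n<0}|c_n|\frac{1+t_n\zeta}{t_n-\zeta},\qquad
 H_2(\zeta):=\sum_{c_n>0}c_n\frac{1+t_n\zeta}{t_n-\zeta}.
\]
Both functions are holomorphic with non-negative imaginary part in the upper half-plane, and $|H_l(\ii)+\ii|\le K+3$. Set
\[
 F(\zeta):=\frac1{H_2(\zeta)+\ii}-\frac1{H_1(\zeta)+\ii}
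 =\frac{\Phi(x+s\zeta)}{(H_1(\zeta)+\ii)(H_2(\zeta)+\ii)} .
\]
The functions $1/(H_l+\ii)$ take values in the closed disc of radius $1/2$ centred at $-\ii/2$, so $|F|\le1$. Moreover, $|F(\zeta)|\le|\Phi(x+s\zeta)|$ and $|F(\ii)|\ge\frac12(K+3)^{-2}$. We apply Lemma~\ref{lem:hall} and use $\Phi(\overline\lm)=\overline{\Phi(\lm)}$. For all $r\in(x,x+s)\setminus\sigma(\OpD)$ outside a set of measure at most $s/4$ we obtain
\begin{equation}\label{eq:lower}
 |\Phi(r+\ii y)|\ge c\qquad\text{for }|y|\le s,
\end{equation}
with $c$ depending only on $K$. The value $y=0$ is included by continuity.

\emph{Step 2.} The measure $\beta:=\sum_{n\in\mathcal N_z}b_n^2\delta_{\lm_n}$ has mass at most $5s^2\|v_z\|^2$. By \eqref{eq:HL}, $\beta^*(r)\le40s\|v_z\|^2$ outside a set of measure at most $s/4$. The same holds with $g_n$ and $u_z$ in place of $b_n$ and $v_z$. We choose $r\in(x,x+s)\setminus\sigma(\OpD)$ outside the three exceptional sets. Then $\Gamma\subset\rho(\Op)$ by \eqref{eq:lower}.

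\emph{Step 3.} Put $d_n:=|\lm_n-r|>0$ and $B:=80s\|v_z\|^2$, so that $\beta([r-t,r+t])\le Bt$ for all $t>0$. For $y>0$ the function $t\mapsto t^{-1/2}(t+y)^{-1}$ is decreasing, and hence
\[
 \sum_{n\in\mathcal N_z}\frac{b_n^2}{\sqrt{d_n}\,(d_n+y)}\le B\int_0^\infty\frac{\mathsf dt}{\sqrt t\,(t+y)}=\frac{\pi B}{\sqrt y}.
\]
By the Cauchy--Schwarz inequality, as in Schur's proof of Hilbert's inequality,
\[
 \int_0^\infty\Big(\sum_{n\in\mathcal N_z}\frac{|b_nf_n|}{d_n+y}\Big)^2\mathsf dy
 \le\pi B\sum_{n\in\mathcal N_z}|f_n|^2\int_0^\infty\frac{\sqrt{d_n}\dd y}{\sqrt y\,(d_n+y)}
 =\pi^2B\sum_{n\in\mathcal N_z}|f_n|^2 .
\]
For $\lm=r+\ii y\in\Gamma$ we have $|\lm_n-\lm|\ge(d_n+|y|)/\sqrt2$. If $n\notin\mathcal N_z$, we also have $|\lm_n-\lm|\ge|\lm_n-z|/3$. It follows that
\[
 \int_\Gamma|\langle\RD(\lm)f\rangle_\mu|^2\,|\mathsf d\lm|\le Cs\,p_z(f)^2 .
\]
In the same way, $\int_\Gamma|(u_\lm,h)|^2\,|\mathsf d\lm|\le Cs\,q_z(h)^2$. These two bounds, together with \eqref{eq:krein} and \eqref{eq:lower}, prove \eqref{eq:cut}.
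\end{proof}

\begin{remark}\label{rem:far}
Estimate \eqref{eq:cut} also holds for any curve $\Gamma$ of length $O(s)$ on which $|\Phi(\lm)|\ge1/2$ and $|\lm_n-\lm|\ge c|\lm_n-z|$ for all $n$. Indeed, by \eqref{eq:krein} the integrand is then at most $Cp_z(f)q_z(h)$.
\end{remark}

\section{Bases with parentheses}\label{sec:basis}

\begin{thm}\label{thm:basis}
The following statements are equivalent.
\begin{enumerate}
\item $\liminf_{r\to\infty}\cM(r)<\infty$.
\item $\Op$ has a Riesz basis with parentheses.
\item $\Op$ has a basis with parentheses.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: construction of the projections.} Assume (i). Take any sequence $\rho_j\ge1$ with
\begin{equation}\label{eq:rho}
 \rho_{j+1}\ge4\rho_j,\qquad\sup_j\cM(\rho_j)<\infty,
\end{equation}
and put $s_j:=\rho_j/4$ and $z_j:=\rho_j+\ii s_j$. By \eqref{eq:comp},
\begin{equation}\label{eq:norms}
 \|v_{z_j}\|+\|v_{-\rho_j}\|\le C\rho_j^{-3/4},\qquad
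 \|u_{z_j}\|+\|u_{-\rho_j}\|\le C\rho_j^{-1/4}.
\end{equation}
By Lemma~\ref{lem:vitali}, after finitely many terms are discarded, Proposition~\ref{prop:cut} applies to every $z_j$ with a common $K$. Let $r_j\in(\rho_j,5\rho_j/4)$ be the resulting points. The rectangles
\[
 \Pi_j:=\{\lm\in\dC\colon-\rho_j<\Re\lm<r_j,\ |\Im\lm|<s_j\}
\]
are nested and exhaust $\dC$. After division by $\rho_j$, their left and horizontal sides lie in a fixed compact subset of $\dC\setminus[0,\infty)$. Again discarding finitely many terms, we may apply Remark~\ref{rem:far} to these sides, by Lemma~\ref{lem:vitali} and \eqref{eq:comp}. Hence $\p\Pi_j\subset\rho(\Op)\cap\rho(\OpD)$ and
\begin{equation}\label{eq:contour}
 \int_{\p\Pi_j}|(\sfK(\lm)f,h)|\,|\mathsf d\lm|\le C\,\rho_j^{3/4}p_{z_j}(f)\cdot\rho_j^{1/4}q_{z_j}(h).
\end{equation}
Let $\sfP_j$ and $\sfE_j$ be the Riesz projections of $\Op$ and $\OpD$ for $\Pi_j$. Then $\sfP_j-\sfE_j=-\frac1{2\pi\ii}\oint_{\p\Pi_j}\sfK(\lm)\dd\lm$.

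\emph{Step 2: summation over $j$.} We claim that
\begin{equation}\label{eq:square}
 \sum_j\rho_j^{3/2}p_{z_j}(f)^2\le C\|f\|^2,\qquad
 \sum_j\rho_j^{1/2}q_{z_j}(h)^2\le C\|h\|^2 .
\end{equation}
The sets $\mathcal N_{z_j}=\{n\colon\rho_j/2\le\lm_n\le3\rho_j/2\}$ are disjoint. Together with \eqref{eq:norms}, this takes care of the first terms in $p_{z_j}$ and $q_{z_j}$.

For the second terms, put $\rho_0:=0$ and let $\phi_l$ be the norm of the component of $f$ corresponding to $\rho_{l-1}<\lm_n\le\rho_l$. For such $\lm_n$,
\[
 \frac1{\lm_n+\rho_j}\le\frac{2\rho_l}{\rho_j}\,\frac1{\lm_n+\rho_l}\quad(l\le j),\qquad
 \frac1{\lm_n+\rho_j}\le\frac2{\lm_n+\rho_{l-1}}\quad(l>j).
\]
The Cauchy--Schwarz inequality, \eqref{eq:comp} and \eqref{eq:norms} give
\begin{align*}
 \rho_j^{3/4}\sum_n\frac{|b_nf_n|}{|\lm_n-z_j|}
 &\le C\sum_{l\le j}\Big(\frac{\rho_l}{\rho_j}\Big)^{1/4}\phi_l
 +C\sum_{l>j}\Big(\frac{\rho_j}{\rho_{l-1}}\Big)^{3/4}\phi_l
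 \le C\sum_l4^{-|j-l|/4}\phi_l .
\end{align*}
Since $\sum_l\phi_l^2=\|f\|^2$, Young's inequality yields the first bound in \eqref{eq:square}. The second is proved in the same way, with the exponents $1/4$ and $3/4$ interchanged.

\emph{Step 3: proof of {\rm(i)}$\Rightarrow${\rm(ii)}.} By \eqref{eq:contour} and \eqref{eq:square},
\[
 \sum_j|((\sfP_j-\sfE_j)f,h)|\le C\|f\|\,\|h\|.
\]
The $\sfE_j$ are orthogonal projections increasing to $\sfI$. Consequently $\sfP_j\to\sfI$ weakly, and the projections $\sfQ_1:=\sfP_1$, $\sfQ_j:=\sfP_j-\sfP_{j-1}$ satisfy $\sum_j|(\sfQ_jf,h)|\le C\|f\|\,\|h\|$.

The operators $\sum_{j\le n}\pm\sfQ_j$ are therefore bounded uniformly in $n$ and in the signs. Since $\sfQ_j\sfQ_l=0$ for $j\ne l$, each of them has square $\sfP_n$. Thus $\|\sfP_nf\|\asymp\|\sum_{j\le n}\pm\sfQ_jf\|$, and averaging the squares over the signs gives
\[
 \|\sfP_nf\|^2\asymp\sum_{j\le n}\|\sfQ_jf\|^2 .
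\]
The union of the ranges of the $\sfP_n$ is a weakly dense subspace, hence it is dense. So $\sfP_n\to\sfI$ strongly, and the spaces $X_j:=\ran\sfQ_j$ form a Riesz basis with parentheses. The implication (ii)$\Rightarrow$(iii) is trivial.

\emph{Step 4: proof of {\rm(iii)}$\Rightarrow${\rm(i)}.} Let $\sfP_n$ now denote the partial sum projections of an arbitrary basis with parentheses. They have finite rank and converge strongly to $\sfI$, and $\|\sfP_n\|,\|\sfI-\sfP_n\|\le M$ for some $M$. They commute with the resolvent of $\Op$, because it leaves each $X_j$ invariant.

Put $e_r:=u_{-r}/\|u_{-r}\|$ and $\tilde e_r:=v_{-r}/\|v_{-r}\|$. For large $r$, formulae \eqref{eq:krein} and \eqref{eq:kappa} give
\begin{equation}\label{eq:rankone}
 r\Rm(-r)=r\RD(-r)+\kappa(r)\,(\cdot,\tilde e_r)\,e_r,\qquad\|r\RD(-r)\|\le1 .
\end{equation}
The unit vector $e_r$ depends continuously on $r$. It tends weakly to zero as $r\to\infty$, since $(e_r,\chi_m)=O(r^{-3/4})$ for each $m$.

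Fix an arbitrarily large $r_0$, and choose $\sfP=\sfP_n$ with $\|(\sfI-\sfP)e_{r_0}\|<\|\sfP e_{r_0}\|$. As $\sfP$ has finite rank, $\sfP e_r\to0$ for $r\to\infty$. By continuity there is $r>r_0$ with
\[
 \|\sfP e_r\|=\|(\sfI-\sfP)e_r\|\ge\tfrac12 .
\]
Take the commutator of \eqref{eq:rankone} with $\sfP$ and apply it to $\tilde e_r$. With $\gamma:=(\sfP\tilde e_r,\tilde e_r)$ this gives
\[
 \|\sfP e_r-\gamma e_r\|\le\frac{2M}{\kappa(r)} .
\]
Applying $\sfP$ and $\sfI-\sfP$ to the vector on the left, we find that $|1-\gamma|$ and $|\gamma|$ are both at most $4M^2/\kappa(r)$. Their sum is at least $1$, so $\kappa(r)\le8M^2$. Since $r_0$ was arbitrary, (i) follows from \eqref{eq:kappa}.
\end{proof}

\begin{remark}
If $\cM(r)\to\infty$, then in particular $L^2(\Omega)$ has no Schauder basis of eigenfunctions of $\Op$ and no unconditional basis of root vectors. Either would give a basis with parentheses.
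\end{remark}

\section{The semigroup and the numerical range}\label{sec:semigroup}
The numerical range of $\Op$ is $\dC$ for every $\mu$ \cite[Thm.~3.1]{KLPT}. The next theorem tells us exactly when this is due only to the choice of the scalar product.

\begin{thm}\label{thm:semigroup}
The following statements are equivalent.
\begin{enumerate}
\item $\sup_{r\ge1}\cM(r)<\infty$.
\item $-\Op$ generates a strongly continuous semigroup in $L^2(\Omega)$.
\item $\Op$ is m-sectorial with respect to an equivalent scalar product in $L^2(\Omega)$.
\end{enumerate}
In this case the semigroup is holomorphic in the right half-plane, and the semi-angle in {\rm(iii)} can be made arbitrarily small.
\end{thm}
\begin{proof}
The implication (iii)$\Rightarrow$(ii) is standard \cite[Thm.~IX.1.24]{K}. If (ii) holds, then $r\|\Rm(-r)\|$ is bounded for large $r$ by the Hille--Yosida theorem. Hence so is $\kappa(r)$, and (i) follows from \eqref{eq:kappa} and the continuity of $\cM$.

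Assume (i). By Lemma~\ref{lem:vitali}, $\Phi(\lm)\to1$ as $\lm\to\infty$ in any sector $|\arg\lm|\ge\eps>0$. By \eqref{eq:krein} and \eqref{eq:comp}, $\|\Rm(\lm)\|\le C/|\lm|$ for large $\lm$ in such a sector. Thus $-\Op$ generates a semigroup which is holomorphic in the right half-plane. Fix $\theta\in(0,\pi/2)$ and let $\Sigma:=\{z\ne0\colon|\arg z|\le\theta\}$. For a sufficiently large $\omega>0$ the operator $\sfT:=\Op+\omega$ is invertible and
\[
 \|e^{-z\sfT}\|\le C,\qquad\|\sfT^2e^{-z\sfT}\|\le C|z|^{-2},\qquad z\in\Sigma .
\]

We use the Riesz basis $X_j=\ran\sfQ_j$ from the proof of Theorem~\ref{thm:basis}, with $\rho_{j+1}=4\rho_j$. For large $j$,
\[
 \sfT\sfP_j=-\frac1{2\pi\ii}\oint_{\p\Pi_j}(\lm+\omega)\Rm(\lm)\dd\lm,\qquad
 \sfT^{-1}(\sfI-\sfP_j)=\frac1{2\pi\ii}\oint_{\p\Pi_j}\frac{\Rm(\lm)}{\lm+\omega}\dd\lm,
\]
and the same identities hold for $\OpD$. On $\p\Pi_j$ we have $|\lm+\omega|\asymp\rho_j$, and the integral in \eqref{eq:contour} is at most $C\|f\|\,\|h\|$. Comparison with the self-adjoint operator $\OpD$ therefore gives
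\[
 \|\sfT\sfP_j\|\le C\rho_j,\qquad\|\sfT^{-1}(\sfI-\sfP_j)\|\le C/\rho_j .
\]
Hence $\|\sfT f\|\asymp\rho_j\|f\|$ for $f\in X_j$, uniformly in $j$. (The finitely many remaining blocks only affect the constants.) For $f\in X_j$ and $z\in\Sigma$ it follows that
\[
 e^{-C\rho_j|z|}\|f\|\le\|e^{-z\sfT}f\|\le C\min\{1,(\rho_j|z|)^{-2}\}\,\|f\|.
\]
Consequently, with $\mathsf dA$ the area measure,
\[
 [f,h]:=\sum_j\rho_j^2\int_\Sigma\big(e^{-z\sfT}\sfQ_jf,\,e^{-z\sfT}\sfQ_jh\big)\dd A(z)
\]
is a scalar product equivalent to the original one. This is a blockwise version of the renorming by square functions; cf.\ \cite{L98}. Since $\Sigma+te^{\pm\ii\theta}\subset\Sigma$ for $t>0$, the two semigroups $t\mapsto\exp(-te^{\pm\ii\theta}\sfT)$ are contractive for $[\cdot,\cdot]$. Thus $\Re\big(e^{\pm\ii\theta}[\sfT f,f]\big)\ge0$ for $f\in\dom\sfT$, which means that $|\arg[\sfT f,f]|\le\pi/2-\theta$. As $-1\in\rho(\sfT)$, this proves (iii) with semi-angle $\pi/2-\theta$.
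\end{proof}

\section{Geometric form of the criteria}\label{sec:geom}
For a finite positive measure $\nu$ on $\Omega$ put
\[
 \cC_\nu(s):=(\nu\otimes\nu)\{(x,y)\colon|x-y|\le s\},\qquad
 \cI_\nu(\eps):=\frac1{\eps^3}\int_0^\eps\frac{\cC_\nu(s)}{s^{d-1}}\,s^2\dd s .
\]
We note the doubling property
\begin{equation}\label{eq:doubling}
 \cC_\nu(Ls)\le CL^d\,\cC_\nu(s),\qquad L\ge1 .
\end{equation}
To see it, partition $\dR^d$ into congruent cubes $Q$ of diameter $s$. Then $\sum_Q\nu(Q)^2\le\cC_\nu(s)$, and each cube is within distance $Ls$ of at most $CL^d$ others. It remains to use $2\nu(Q)\nu(Q')\le\nu(Q)^2+\nu(Q')^2$. Restricting the integral to $(\eps/2,\eps)$, we deduce that
\begin{equation}\label{eq:Ilower}
 \cI_\nu(\eps)\ge c\,\eps^{1-d}\cC_\nu(\eps).
\end{equation}

\begin{prop}\label{prop:geom}
Let $S\subset\Omega$ be compact. For all small $\eps>0$,
\[
 c\,\cI_{\mu|_S}(\eps)\le\cM(\eps^{-2})\le C\,\cI_\mu(\eps).
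\]
In particular, $\cM(\eps^{-2})\asymp\cI_\mu(\eps)$ if $\mu$ has compact support in $\Omega$.
\end{prop}
\begin{proof}
Let $G_t(x,y)$ be the heat kernel of $\OpD$. By Mercer's theorem,
\[
 \Theta(t):=\iint G_t(x,y)\dd\mu(x)\dd\mu(y)=\sum_nb_n^2e^{-\lm_nt},
\]
so that
\[
 \cM(\eps^{-2})=2\eps^{-3}\int_0^\infty s^3e^{-s^2/\eps^2}\Theta(s^2)\dd s .
\]
Aronson's estimates \cite{A68} state that $G_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t}$ for all $x,y\in\Omega$ and $t>0$, and that $G_t(x,y)\ge ct^{-d/2}$ for $x,y\in S$, $|x-y|\le\sqrt t$ and small $t$. The lower estimate gives $\Theta(s^2)\ge cs^{-d}\cC_{\mu|_S}(s)$ for small $s$, and hence the first inequality.

The upper estimate and \eqref{eq:doubling} give $\Theta(s^2)\le Cs^{-d}\cC_\mu(s)$. So the range $s<\eps$ contributes at most $C\cI_\mu(\eps)$. By \eqref{eq:doubling}, the range $s>\eps$ contributes at most $C\eps^{1-d}\cC_\mu(\eps)$, and we conclude by \eqref{eq:Ilower}.
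\end{proof}

\begin{cor}\label{cor:geom}
\begin{enumerate}
\item Suppose that $\cC_\mu(s)\le Cs^{d-1}$ for all $s>0$. Then $\Op$ has a Riesz basis with parentheses and $-\Op$ generates a holomorphic semigroup. For compactly supported $\mu$, this bound is also necessary for the generation of a strongly continuous semigroup.
\item Suppose that $\mu(S)>0$ for a compact set $S\subset\Omega$ which can be covered by $o(s^{1-d})$ balls of radius $s$ as $s\to0$. Then $\Op$ has no basis with parentheses and $-\Op$ generates no strongly continuous semigroup.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) follows from Proposition~\ref{prop:geom}, \eqref{eq:Ilower} and Theorems~\ref{thm:basis} and~\ref{thm:semigroup}. For (ii), split $S$ into $N=o(s^{1-d})$ disjoint Borel sets of diameter at most $2s$. The Cauchy--Schwarz inequality gives $\cC_{\mu|_S}(2s)\ge\mu(S)^2/N$. Hence $\cM(r)\to\infty$ by \eqref{eq:Ilower} and Proposition~\ref{prop:geom}, and the same two theorems apply.
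\end{proof}

Part (i) covers every measure with $\mu(B(x,s))\le Cs^{d-1}$, for instance the normalised surface measure of a compact Lipschitz hypersurface. Part (ii) covers measures with an atom for $d=2,3$, and measures which charge a smooth curve for $d=3$.

\begin{remark}
The two criteria are different. Let $d=2$, so that $\cI_\mu(\eps)\asymp\eps^{-1}\cC_\mu(\eps)$. Start with unit mass on a closed square in $\Omega$. At each step, either divide the mass of every square equally among its four dyadic children, or move it entirely to the lower left child. If $l_n$ of the first $n$ steps are of the first kind, the limit measure satisfies $\cI_\mu(2^{-n})\asymp2^{n-2l_n}$. We may choose the steps so that $n-2l_n$ is unbounded above and vanishes infinitely often. Then $\Op$ has a Riesz basis with parentheses, but $-\Op$ generates no strongly continuous semigroup.
\end{remark}

\section{Measures with $L^2$-densities}\label{sec:L2}
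In this section $\mathsf d\mu=w\dd x$ with $w\in L^2(\Omega)$. Then $\cM(r)\le r^{-1/2}\|w\|^2$, so Theorems~\ref{thm:basis} and~\ref{thm:semigroup} both apply.

\subsection{Short parentheses}
Let $\mathcal J_l:=\{n\colon(l-1)^2\le\lm_n<l^2\}$ for $l\ge1$. The following estimate is a consequence of the Rellich identity; cf.\ \cite{BH11} for the Laplacian.

\begin{lem}\label{lem:rellich}
One has $\sum_{n\in\mathcal J_l}g_n^2\le Cl^2$.
\end{lem}
\begin{proof}
Let $\varphi:=\sum_{n\in\mathcal J_l}g_n\chi_n$, and let $Y\in C^1(\overline\Omega;\dR^d)$ be equal to the outer unit normal on $\p\Omega$. We integrate the divergence of $2(Y\cdot\nabla\varphi)\,a\nabla\varphi-(a\nabla\varphi\cdot\nabla\varphi)Y$ over $\Omega$. Since $\nabla\varphi$ is normal on $\p\Omega$, this gives
\[
 c\|\nabla\varphi\|^2_{L^2(\p\Omega)}\le-2(\OpD\varphi,Y\cdot\nabla\varphi)+C\|\nabla\varphi\|^2 .
\]
Here $\|\nabla\varphi\|\le Cl\|\varphi\|$ and $\|(\OpD-l^2)\varphi\|\le2l\|\varphi\|$, while $-2(\varphi,Y\cdot\nabla\varphi)=\int_\Omega(\nabla\cdot Y)\varphi^2\dd x$. Thus $\|\nabla\varphi\|_{L^2(\p\Omega)}\le Cl\|\varphi\|$. By the divergence theorem,
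\[
 \|\varphi\|^2=(\OpD\varphi,\one)\le C\|\nabla\varphi\|_{L^2(\p\Omega)}\le Cl\|\varphi\|.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:bari}
There are an integer $J$ and numbers $r_j\in(j^2,j^2+j)$, $j\ge J$, such that the lines $\Re\lm=r_j$ lie in $\rho(\Op)\cap\rho(\OpD)$ and the half-planes $\Re\lm<r_j$ contain finitely many eigenvalues of $\Op$. Let $\sfQ_j$ and $\sfF_j$ be the Riesz projections of $\Op$ and $\OpD$ for the eigenvalues with $r_{j-1}<\Re\lm<r_j$, where $r_{J-1}:=-\infty$. Then
\[
 \rank\sfQ_j=\rank\sfF_j\quad(j\ge J),\qquad\sum_{j\ge J}\|\sfQ_j-\sfF_j\|^2<\infty,
\]
and the spaces $\ran\sfQ_j$ form a Riesz basis with parentheses.
\end{thm}
\begin{proof}
Consider the region
\[
 \mathcal O:=\big\{\lm\in\dC\colon|\lm|\ge1,\ \dist(\lm,[0,\infty))\ge\tfrac12|\lm|^{1/2}\big\}.
\]
For $\lm\in\mathcal O$, $k:=|\lm|^{1/2}$ and $n\in\mathcal J_l$,
\[
 |\lm_n-\lm|\ge\max\{|\lm_n-k^2|,k/2\}\ge c\,(l+k)(1+|l-k|).
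\]
Put $\omega_l:=\sum_{n\in\mathcal J_l}b_n^2$, so that $\sum_l\omega_l=\|w\|^2$. With Lemma~\ref{lem:rellich} we obtain
\begin{equation}\label{eq:O}
 \|u_\lm\|\le C,\qquad k^2\|v_\lm\|^2\le C\sum_l\frac{\omega_l}{(1+|l-k|)^2},\qquad\lm\in\mathcal O .
\end{equation}
Each coefficient of $u_\lm$ tends to zero as $\lm\to\infty$. Hence $u_\lm\to0$ weakly and $\Phi(\lm)=1-(u_\lm,w)\to1$ as $\lm\to\infty$ in $\mathcal O$. So $\mathcal O$ contains only finitely many eigenvalues of $\Op$, and therefore so does every left half-plane.

Let $z_j:=j^2+\ii j\in\mathcal O$ and $\eta_j:=j\|u_{z_j}\|\,\|v_{z_j}\|$. By \eqref{eq:O}, $\sum_j\eta_j^2<\infty$. For large $j$, Proposition~\ref{prop:cut} provides $r_j\in(j^2,j^2+j)$ and the segment $[r_j-\ii j,r_j+\ii j]$.

For large $j$, the points with $r_{j-1}\le\Re\lm\le r_j$ and $|\Im\lm|\ge j-1$ belong to $\mathcal O$ and satisfy $|\Phi(\lm)|\ge1/2$. Thus the lines $\Re\lm=r_j$ are free of spectrum, and $\sfQ_j-\sfF_j$ is the integral of $-\sfK(\lm)/(2\pi\ii)$ over the boundary of the rectangle
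\[
 r_{j-1}<\Re\lm<r_j,\qquad|\Im\lm|<j .
\]
This boundary consists of the segments associated with $z_{j-1}$ and $z_j$, and of a remainder to which Remark~\ref{rem:far} applies with $z=z_j$. By \eqref{eq:cut} and \eqref{eq:pq},
\[
 \|\sfQ_j-\sfF_j\|\le C(\eta_{j-1}+\eta_j).
\]

The rest is the usual argument for quadratically close projections. Choose $J$ so large that all of the above holds for $j\ge J$ and $\sum_{j>J}\|\sfQ_j-\sfF_j\|^2\le1/4$. Then $\rank\sfQ_j=\rank\sfF_j$ for $j>J$, and the operator $\mathsf S:=\sum_{j>J}(\sfQ_j-\sfF_j)\sfF_j$ has norm at most $1/2$. The isomorphism $\sfI+\mathsf S$ maps $\ran\sfF_j$ onto $\ran\sfQ_j$ for $j>J$. Hence these latter spaces form a Riesz basis of their closed span $X$, and $X$ has codimension $\rank\sfF_J$.

We have $X\subset\ker\sfQ_J$. The closed subspace $X+\ran\sfQ_J$ contains all root vectors, which are complete by Theorem~\ref{thm:basis}. So $L^2(\Omega)$ is the direct sum of $X$ and $\ran\sfQ_J$, and $\rank\sfQ_J=\rank\sfF_J$.
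\end{proof}

\subsection{The parentheses cannot be omitted}
Let $\Omega$ be the unit ball of $\dR^d$ and let $a$ be the identity matrix. Fix a real radial function $\varphi\in C_0^\infty(\Omega)\setminus\{0\}$ with zero integral, and consider
\begin{equation}\label{eq:ball}
 \boxed{\;\mathsf d\mu(x)=\Big(\frac1{|\Omega|}+\eps\big(x_1x_2+\varphi(x)\big)\Big)\dd x,\;}
\end{equation}
where $\eps>0$ is so small that the density is positive.

\begin{prop}\label{prop:ball}
For the measure \eqref{eq:ball}, there is no Schauder basis of $L^2(\Omega)$ consisting of root vectors of $\Op$. In particular, $\Op$ is not similar to a normal operator.
\end{prop}
\begin{proof}
Let $\nu:=d/2-1$, and let $k$ be a positive zero of the Bessel function $J_{\nu+2}$. Then $k^2$ is an eigenvalue of $\OpD$. Denote its eigenprojection by $\sfE$. Its range contains the normalised multiple $\chi$ of $|x|^{-\nu-2}J_{\nu+2}(k|x|)\,x_1x_2$, which is orthogonal to all radial functions. The formulae
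\[
 \int_0^1t^{\nu+3}J_{\nu+2}(kt)\dd t=\frac{J_{\nu+3}(k)}k,\qquad
 \int_0^1tJ_{\nu+2}(kt)^2\dd t=\frac{J_{\nu+3}(k)^2}2
\]
show that $|\langle\chi\rangle_\mu|=c/k$, with $c>0$ independent of $k$.

The recurrence relation gives $J_\nu(k)=dJ_{\nu+1}(k)/k\ne0$. Therefore
\[
 u_\lm(x)=|x|^{-\nu}\frac{J_\nu(\sqrt\lm\,|x|)}{J_\nu(\sqrt\lm)}
\]
and $\Phi(\lm)$ extend holomorphically to $\lm=k^2$. The mean value of $u:=u_{k^2}$ over $\Omega$ is $dJ_{\nu+1}(k)/(kJ_\nu(k))=1$. Hence $\Phi(k^2)=-\eps(u,\varphi)$. Repeated integration by parts yields
\begin{equation}\label{eq:small}
 |\Phi(k^2)|\le C_mk^{-2m}\|u\|\qquad\text{for every }m .
\end{equation}

Next we check that $\Phi(k^2)\ne0$ for infinitely many of these $k$. As $\varphi$ is radial, $(u,\varphi)$ is a non-zero multiple of $\Psi(k):=\int\varphi(x)e^{\ii kx_1}\dd x$. The function $\Psi$ is even, entire and not identically zero, and $|\Psi(z)|\le Ce^{R|\Im z|}$ for some $R<1$. By Jensen's formula, the number $n(t)$ of its zeros in $|z|\le t$ satisfies
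\[
 \int_1^T\frac{n(t)}t\dd t\le\frac{2R}\pi\,T+O(\log T).
\]
The number of zeros of $J_{\nu+2}$ in $(0,t]$ is asymptotic to $t/\pi$. So $\Psi$ cannot vanish at all but finitely many of them.

If $\Phi(k^2)\neq0$, then by \eqref{eq:krein} the Riesz projection of $\Op$ at $k^2$ is
\[
 \sfP f=\sfE f+\frac{\langle\sfE f\rangle_\mu}{\Phi(k^2)}\,u .
\]
Thus $\rank\sfP\le\rank\sfE\le Ck^d$ by Weyl's law. On the other hand, $\chi\perp u$ and \eqref{eq:small} give $\|\sfP\|\ge\|\sfP\chi\|\ge c_mk^{2m-1}$ for every $m$.

Suppose there were a Schauder basis of root vectors. Its rank-one coordinate projections would be uniformly bounded. Since $\sfP$ fixes or annihilates each basis vector, it would be a sum of $\rank\sfP$ of these projections, so that $\|\sfP\|\le Ck^d$. This is a contradiction for large $k$.
\end{proof}

\end{document}
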